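# Matrix Pressure and Affinity Dimension in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the complexity of the *matrix pressure*. The input consists of matrices $A_1,\dots,A_N\in\mathbb Q^{d\times d}$ and an exponent $p\ge0$, and the task is to find the exponential growth rate of $\sum\|A_{i_1}\cdots A_{i_n}\|^p$, where the sum is over all $N^n$ products. Up to normalization this is the $p$-radius, or generalized Lyapunov exponent. Unless $p$ is an even integer, the known guarantees for general matrices are at least exponential in $d$ or in $1/\epsilon$. We give a randomized algorithm with additive error $\epsilon$ that runs in time $(2d)^{O(p)}\,\mathrm{poly}(L,1/\epsilon)$ on inputs of $L$ bits. It needs no positivity, invertibility, irreducibility or domination. The algorithm combines a binary tree of subspace embeddings with a new bound on how fast the growth rate converges. As a consequence, the affinity dimension of a self-affine set can be approximated in time polynomial in $1/\epsilon$ in every fixed ambient dimension. We also prove that, under standard assumptions, $1/\epsilon$ cannot be replaced by $\log(1/\epsilon)$, the exponent must grow linearly with $p$, and the affinity dimension is hard when $d$ is unbounded.

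## 1 Introduction

Measuring how fast long products of matrices grow is a basic task in the stability of switched systems [JP11], the regularity of wavelets [Jia95], the physics of disordered media [CPV88], and fractal geometry [Fal88]. We study the growth of the $p$-th moment,
$$P(\mathcal A,p)=\lim_{n\to\infty}\frac1n\ln\sum_{i_1,\dots,i_n\in[N]}\|A_{i_1}\cdots A_{i_n}\|^p ,$$
which is called the pressure of $\mathcal A=(A_1,\dots,A_N)$. The number $\rho_p=(e^{P}/N)^{1/p}$ is the *$p$-radius*.

If $p$ is a positive even integer, then $e^P$ is the spectral radius of $\sum_iA_i^{\otimes p}$. The same holds for every positive integer $p$ if the matrices are nonnegative [Pro97, Zho98]. No such formula is known in general, even for $p=1$. Jungers and Protasov [JP11] raised the question of how efficiently the $p$-radius can be computed, and gave converging bounds whose cost is exponential in $1/\epsilon$. Morris [Mor16] proved that the pressure is computable, and that so is the singular value pressure, which determines the dimension of typical self-affine sets. He expected his procedures to be inefficient and suggested that better ones should exist. The two ends of the range of $p$ are discouraging: the joint spectral radius ($p\to\infty$) is NP-hard to approximate, and the Lyapunov exponent of possibly singular matrices cannot be approximated by any algorithm [TB97]. This leaves the following problem.

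> *For a fixed $p$, can the pressure of arbitrary matrices be approximated in time polynomial in both the dimension and $1/\epsilon$?*

We show that it can.

Our starting point is the tree of Reddy, Song and Zhang [RSZ22], which builds on [AKK+20]. It represents a long tensor product by keeping, at each node, a subspace embedding of the tensor product of the two children. The list of all $N^n$ matrix products is a linear image of an $n$-fold tensor product, so the same tree applies to it. The path refresh analysis in [RSZ22] asks only that each sketch embed the input it actually receives, which is fixed before the sketch is drawn. This lets us replace their oblivious $\ell_2$ sketches by $\ell_p$ sketches that depend on the data.

**Technical Contributions.**

- We give a tree that estimates the $p$-th moment of products of a given length to relative error $\epsilon$. Its running time is one polynomial for all $p\in[0,2]$ (Theorem 5.2).
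- We prove that products of polynomial length determine the pressure to within $\epsilon$ (Theorem 6.1). Together these give a fully polynomial randomized approximation scheme (FPRAS) for the $p$-radius, for every fixed $p>0$ (Theorem 6.2).
- We approximate the affinity dimension in time polynomial in $1/\epsilon$ for each fixed $d$ (Theorem 6.3). We also handle weighted automata and Rényi entropy rates of hidden Markov models (Corollary 6.4).
- We prove three hardness results that explain the form of these running times (Theorem 6.5).

**Roadmap.** Section 2 reviews earlier work, and Section 3 defines the problems. Section 4 explains the ideas. Section 5 presents the tree, and Section 6 its applications and their limits. Section 7 lists open problems. All proofs are in the appendix.

## 2 Related Work

**Sketching.** Trees of sketches for tensor products come from [AKK+20], and we follow the node-by-node analysis of [RSZ22]. Row sampling for $\ell_p$ is well studied [CP15]. We use sensitivity sampling [LS10], and bound the sensitivities by the peeling argument of Varadarajan and Xiao [VX12] applied to barycentric spanners [AK04]. We include a proof because we need small $p$ and control of bit lengths.

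**Approximate Counting.** The closest algorithm to ours is the domain reduction of Bhattacharyya, Cormode, Fu and Meel [BCFM26]. They apply $\ell_1$ row sampling repeatedly to estimate total variation distances, for example between mixtures of product distributions. Fu [Fu26] gives a deterministic counterpart for a bounded number of components. We claim no novelty for Theorem 5.2 at $p=1$. Its special case $p=0$ with nonnegative matrices is the FPRAS for nondeterministic automata of Arenas, Croquevielle, Jayaram and Riveros [ACJR21].

**Computing the Pressure.** Earlier approaches use invariant convex bodies [Pro97], Kronecker powers and conic programs [BN05, JP11], and transfer operators for positive or dominated matrices [Mor22a]. Resampled Monte Carlo is used in practice [Van10]. To our knowledge, none has a guarantee polynomial in $d$ and $1/\epsilon$ for general matrices at any $p>0$ other than the even integers. Our convergence bound extends an inequality of Morris [Mor16], which adapts Bochi's inequality for the joint spectral radius [Boc03].

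**Affinity Dimension.** For invertible contractions of norm below $1/2$, the affinity dimension equals the Hausdorff dimension of the self-affine set for almost all translations [Fal88, Sol98]. It is continuous in the matrices [FS14] and computable [Mor16]. The fast algorithms we know of require positivity or domination [PV15, Mor22b].

## 3 Preliminaries

### 3.1 Notation

A *list* is a finite sequence of real $d\times d$ matrices, with repetitions allowed. The product $\mathcal A\mathcal B$ lists all $|\mathcal A||\mathcal B|$ matrices $AB$ with $A\in\mathcal A$ and $B\in\mathcal B$, and $\mathcal A^0=(I)$. We write $\sigma_1(A)\ge\dots\ge\sigma_d(A)$ for the singular values. Set
$$Z_p(\mathcal A)=\sum_{A\in\mathcal A}\|A\|_F^p .$$
In such sums a zero term contributes zero, also when $p=0$. Note that $Z_p(\mathcal A\mathcal B)\le Z_p(\mathcal A)Z_p(\mathcal B)$.

Inputs are rational, and $L$ is their total bit length, including that of $p$. The parameters $\epsilon,\delta\le1/2$ are reciprocals of integers. Running times count bit operations, and $O(\cdot)$ and $\mathrm{poly}(\cdot)$ hide absolute constants.

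### 3.2 Problem Formulation

**Definition 3.1 (Pressure).** For $p\ge0$,
$$P(\mathcal A,p)=\lim_{n}\tfrac1n\ln Z_p(\mathcal A^n)=\inf_{n\ge1}\tfrac1n\ln Z_p(\mathcal A^n).$$
The limit exists in $[-\infty,\infty)$ by subadditivity and does not depend on the choice of matrix norm.

**Definition 3.2 (Affinity dimension).** Put $\varphi^0=1$. For $k<s\le k+1\le d$ with $k$ an integer, put $\varphi^s(A)=\sigma_1(A)\cdots\sigma_k(A)\,\sigma_{k+1}(A)^{s-k}$. This function is submultiplicative [Fal88]. For a nonempty list of contractions, define
$$P_\varphi(\mathcal A,s)=\lim_n\frac1n\ln\sum_{A\in\mathcal A^n}\varphi^s(A),\qquad \dim_{\rm aff}\mathcal A=\sup\{s\in[0,d]:P_\varphi(\mathcal A,s)\ge0\}.$$

In both problems we want additive error $\epsilon$ with probability at least $1-\delta$.

## 4 Technical Overview

Uniformly random products are of little use, because an exponentially small fraction of them can carry most of the moment. Keeping the products of largest norm fails too, since later factors may annihilate them. A summary of a list must therefore remain accurate under every continuation.

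Let $M(\mathcal A)$ be the $|\mathcal A|\times d^2$ matrix whose rows are the flattened members of $\mathcal A$. Then
$$M(\mathcal A\mathcal B)=(M(\mathcal A)\otimes M(\mathcal B))\,W$$
for a fixed matrix $W$ that encodes matrix multiplication. An $\ell_p$ subspace embedding of $M(\mathcal A)$ is thus the summary we need, and such summaries compose along a tree. The number of columns stays $d^2$ at every node.

It remains to decide how long the products should be. Some change of basis makes the one-step moment close to $e^P$, but it may be arbitrarily ill-conditioned, and its condition number enters the error. We cap the ratios between its consecutive singular values. This bounds the condition number and costs only a factor $2^{p+1}$ in the moment. Applying the argument to blocks of $m$ factors spreads all losses over $m$ steps.

For the affinity dimension we take $s$ with denominator $b\approx1/\epsilon$ and write $\varphi^s(A)=\|\Phi(A)\|^{1/b}$, where $\Phi$ is a representation of dimension at most $(b+1)^{d^2}$. Even for planar sets, this calls for the pressure of large matrices at a small exponent. That is why the running time must be polynomial in the dimension and stay so as $p\to0$.

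## 5 Product Tree Data Structure

This section describes the tree, whose analysis is in Appendix B. For $p>0$ and $X\in\mathbb R^{d\times d}$, put $F_{\mathcal A}(X)=\sum_{A\in\mathcal A}|\mathrm{tr}(XA)|^p$.

**Definition 5.1 (Sketch).** We write $\mathcal B\approx_\eta\mathcal A$ if $e^{-\eta}F_{\mathcal A}(X)\le F_{\mathcal B}(X)\le e^{\eta}F_{\mathcal A}(X)$ for all $X$.

A *spanner* of a list is a sublist that is a basis of its linear span, and in which every member of the list has coefficients in $[-2,2]$.

**Algorithm 1: The product tree.** The inputs are integer lists, $p>0$, and $q$ is a power of two.

```
procedure Reduce(𝒜, p, η, δ)
    delete the zero matrices of 𝒜;  M ← |𝒜|;  ℬ ← empty list
    if M = 0, return ℬ
    for j = 1, 2, ... until 𝒜 is empty
        S_j ← a spanner of 𝒜;  remove S_j from 𝒜
        e_j ← max{0, ⌊ ⌊log₂(j/K)⌋ / p ⌋}
        for each A in S_j, independently with probability 2^(−p·e_j)
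            append 2^(e_j)·A to ℬ
    return ℬ if |ℬ| ≤ Γ(1 + ⌊log₂ M⌋), and the empty list otherwise

procedure Build(𝒜_1, ..., 𝒜_q, p, η, δ)
    J[k,0] ← 𝒜_(k+1) for 0 ≤ k < q
    for ℓ = 1, ..., log₂ q and 0 ≤ k < q/2^ℓ
        J[k,ℓ] ← Reduce(J[2k,ℓ−1]·J[2k+1,ℓ−1], p, η, δ/q)
    return J[0, log₂ q]
```

**Choice of parameters.** In Reduce, let
$$D=d^2,\quad r=\max\{1,p\},\quad\theta=p/r,\quad t=\eta/(6r),\quad c=(2D)^p .$$
Let $K$ be an integer in $[K_0,2K_0]$, and define $K_0$ and $\Gamma$ by
$$K_0=\frac{3c}{t^2}\Big(\frac D\theta\ln\frac3t+\ln\frac8\delta\Big),\qquad\Gamma=2^{\lceil p\rceil+2}DK. \tag{1}$$

**Theorem 5.2 (Products of a given length).** Given lists $\mathcal A_1,\dots,\mathcal A_q$ and $p\ge0$, one can estimate $Z_p(\mathcal A_1\cdots\mathcal A_q)$ to within a factor $e^{\pm\epsilon}$, with probability at least $1-\delta$, in time
$$(2d)^{O(p)}\,\mathrm{poly}(L,1/\epsilon,\log(1/\delta)).$$

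## 6 Faster Growth Rate Algorithms with the Product Tree

We apply the tree to the pressure, to the affinity dimension, and to weighted automata. We then give lower bounds.

### 6.1 Matrix Pressure

The passage from finite products to the limit rests on the following inequality. Both theorems of this subsection are proved in Appendix C.

**Theorem 6.1 (Convergence).** Let $p>0$, and let $\mathcal A$ be a real list with $P=P(\mathcal A,p)>-\infty$. Put $C=(2d)^{p+1}$. For every $k\ge1$,
$$Z_p(\mathcal A^k)\le C^k\,e^{(k-d+1)P}\,Z_p(\mathcal A)^{d-1}. \tag{2}$$
Consequently, for all $k,m\ge1$,
$$0\le\frac{\ln Z_p(\mathcal A^{km})}{km}-P\le\frac{\ln C}{m}+\frac{d-1}{k}\big(\ln Z_p(\mathcal A)-P\big). \tag{3}$$

Up to the constant, the case $k=d$ of (2) is the inequality of [Mor16]. Each use of that case multiplies the length by $d$ and the error bound by about $1-1/d$, so iterating it leads to lengths exponential in $d$. The gain in (2) is that the exponent $d-1$ stays fixed as $k$ grows.

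**Theorem 6.2 (Main result).** There is a randomized algorithm that takes any list $\mathcal A$ of rational $d\times d$ matrices and any rational $p\ge0$, and decides whether $P(\mathcal A,p)=-\infty$. If the pressure is finite, it returns $\widehat P$ with $|\widehat P-P(\mathcal A,p)|\le\epsilon$ with probability at least $1-\delta$. It runs in time
$$(2d)^{O(p)}\,\mathrm{poly}(L,1/\epsilon,\log(1/\delta)).$$

An error of $p\epsilon$ in the pressure gives $\rho_p$ to within a factor $e^{\pm\epsilon}$. So the $p$-radius has an FPRAS for every fixed rational $p>0$.

### 6.2 Affinity Dimension

**Theorem 6.3.** Let $\mathcal A$ be a nonempty list of rational $d\times d$ matrices with $\sigma_1(A)\le1-\gamma$ for all $A\in\mathcal A$, where $\gamma\in(0,1)$ is given. Then $\dim_{\rm aff}\mathcal A$ can be computed to within $\epsilon$, with probability at least $1-\delta$, in time
$$(2/\epsilon)^{O(d^2)}\,\mathrm{poly}(L,1/\gamma,\log(1/\delta)).$$

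The proof is in Appendix D. The idea of reducing a rational $s$ to a norm pressure is from [Mor16], where the dimension is exponential in the denominator of $s$. We use the classical polynomial model of a highest weight representation, whose dimension is polynomial in the denominator.

### 6.3 Weighted Automata and Hidden Markov Models

A weighted automaton $(u,\mathcal A,v)$ gives each word $w\in[N]^n$ the value $f(w)=u^\top A_wv$, where $A_w=A_{w_1}\cdots A_{w_n}$. A hidden Markov model with $d$ states is a special case, in which $f(w)$ is the probability that the output begins with $w$. Its Rényi entropy rate of order $p\ne1$ is
$$h_p=\lim_n\frac{1}{(1-p)n}\ln\sum_{|w|=n}f(w)^p .$$

**Corollary 6.4.** Fix a rational $p\ge0$.

1. There is an FPRAS for $\sum_{|w|=n}|f(w)|^p$, with $n$ in unary. In particular, there is one for the number of words of length $n$ with $f(w)\ne0$, for weights of arbitrary sign.
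2. If $p\neq1$, then $h_p$ exists for every hidden Markov model. It can be computed to within $\epsilon$, with probability at least $1-\delta$, in time $\mathrm{poly}(L,1/\epsilon,\log(1/\delta))$, where the polynomial depends on $p$.

The proof is in Appendix E. Part 2 needs no mixing assumption.

### 6.4 Lower Bounds

**Theorem 6.5.**

1. Fix a rational $p>0$ that is not an even integer. Computing $P(\mathcal A,p)$ to within $2^{-t}$, with $t$ in unary, is #P-hard, even for pairs of integer matrices.
2. Under the randomized exponential time hypothesis (ETH), no algorithm computes $P(\mathcal A,p)$ to within $1/3$ in time $L^{o(p)}$.
3. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the problem of Theorem 6.3 cannot be solved in time $\mathrm{poly}(L,1/\epsilon,1/\gamma)$ when $d$ is part of the input. This holds even for positive diagonal matrices.

The proof is in Appendix F. For a fixed positive even $p$, the Kronecker formula gives $t$ bits in polynomial time, so part 1 covers all the remaining positive rational exponents.

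## 7 Conclusion & Future Directions

We have shown that the pressure of arbitrary matrices can be approximated in polynomial time for each fixed exponent, and the affinity dimension for each fixed ambient dimension. Three questions remain. First, our algorithms are randomized, and we do not know how to make Reduce deterministic in polynomial time. Second, Theorem 6.5 leaves room for an affinity dimension algorithm with running time $g(d)\,\mathrm{poly}(L,1/\epsilon,1/\gamma)$ for some function $g$. Third, our polynomials have large degree. Sampling from a product list without writing it out should lower that degree.

# Appendix

**Roadmap.** Appendix A states the outside facts that we use. Appendix B analyzes the tree of Section 5. Appendices C to F prove the results of Sections 6.1 to 6.4, in that order.

## A Background

**Fact A.1 (Bernstein's inequality).** Let $Y$ be a sum of independent random variables in $[0,b]$ with $\mathbb EY\le\mu$. For $0<t\le1$,
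$$\Pr[|Y-\mathbb EY|>t\mu]\le2e^{-t^2\mu/(3b)}.$$

**Fact A.2 (Minimization [Sch61]).** Given a rational weighted automaton with $f\not\equiv0$, one can compute in polynomial time an automaton with the same $f$ and no larger dimension, in which the vectors $A_yv$ span the whole space and so do the vectors $A_x^\top u$. Here $x$ and $y$ range over all words.

**Fact A.3 (Hard problems).** Counting the solutions of Subset Sum is #P-hard [Sim77]. In $k$-SUM we are given $k$ sets of $N$ integers of $O(k\log N)$ bits, and must decide whether some choice of one integer from each set sums to zero. Under randomized ETH this cannot be done in time $N^{o(k)}$ [PW10].

## B Proofs for the Product Tree (Section 5)

### B.1 Composing Sketches

**Lemma B.1.** Let $p>0$.

1. If $\mathcal C\approx_\eta\mathcal B$ and $\mathcal B\approx_{\eta'}\mathcal A$, then $\mathcal C\approx_{\eta+\eta'}\mathcal A$.
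2. If $\mathcal A'\approx_\eta\mathcal A$ and $\mathcal B'\approx_{\eta'}\mathcal B$, then $\mathcal A'\mathcal B'\approx_{\eta+\eta'}\mathcal A\mathcal B$.
3. If $\mathcal B\approx_\eta\mathcal A$, then $e^{-\eta}Z_p(\mathcal A)\le Z_p(\mathcal B)\le e^{\eta}Z_p(\mathcal A)$.

*Proof.* Part 1 is immediate. For part 2, the cyclic property of the trace gives
$$F_{\mathcal A\mathcal B}(X)=\sum_{B\in\mathcal B}F_{\mathcal A}(BX)=\sum_{A\in\mathcal A}F_{\mathcal B}(XA).$$
The first identity shows $\mathcal A'\mathcal B\approx_\eta\mathcal A\mathcal B$, and the second shows $\mathcal A'\mathcal B'\approx_{\eta'}\mathcal A'\mathcal B$.

For part 3, let $X$ have independent standard Gaussian entries. Then $\mathrm{tr}(XA)$ is a centered Gaussian of variance $\|A\|_F^2$. So $\mathbb EF_{\mathcal A}(X)=c_pZ_p(\mathcal A)$, where $c_p>0$ depends only on $p$. Take expectations in Definition 5.1. ∎

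### B.2 Guarantee of Reduce

**Lemma B.2 ([AK04]).** A spanner of a nonempty list of nonzero integer matrices can be found in polynomial time.

*Proof.* Start with any basis taken from the list. While some member has a coefficient $\lambda$ with $|\lambda|>2$, exchange it with the corresponding basis element. This multiplies the Gram determinant by $\lambda^2>4$. The determinant is a positive integer, and by Hadamard's inequality it is at most $(D4^\Lambda)^D$ when the entries have $\Lambda$ bits. So there are polynomially many exchanges. ∎

**Lemma B.3.** Let $p>0$ and $\eta,\delta\in(0,1/2]$, and let $\mathcal A$ contain $M\ge1$ nonzero integer matrices. Reduce returns at most $\Gamma(1+\log_2M)$ matrices. Each has the form $2^eA$ with $A\in\mathcal A$ and $0\le e\le(\log_2M)/p$. With probability at least $1-\delta$, the output is $\approx_\eta\mathcal A$. The running time is polynomial in the input length, $\log K$ and $1/p$.

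*Proof.* The claims on size, form and time follow from the algorithm and Lemma B.2. We implement each coin with its bias accurate to $\delta/(2M)$. This changes the probability of any event by at most $\delta/2$. It therefore suffices to bound the failure probability by $\delta/2$ for exact coins.

*Sensitivities.* Let $A\in S_j$ and $i\le j$. The matrix $A$ was still present when $S_i$ was chosen, and $|S_i|\le D$. Hence
$$|\mathrm{tr}(XA)|\le2D\max_{B\in S_i}|\mathrm{tr}(XB)|,$$
which gives $|\mathrm{tr}(XA)|^p\le cF_{S_i}(X)$. Averaging over the disjoint sublists $S_1,\dots,S_j$ yields
$$|\mathrm{tr}(XA)|^p\le\frac cj\,F_{\mathcal A}(X)\qquad\text{for all }X. \tag{4}$$

*Sampling probabilities.* Put $\pi_j=2^{-pe_j}$. We always have $pe_j\ge\log_2(j/K)-1-p$, so $\pi_j\le2^{p+1}K/j$. If $e_j>0$, then $pe_j\le\log_2(j/K)$, so $\pi_j\ge K/j$.

*Size.* Let $\mathcal B$ be the list before the final size test. Since $\sum_{j\le M}1/j\le1+\lfloor\log_2M\rfloor$, its expected length is at most
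$$\mu=\Gamma(1+\lfloor\log_2M\rfloor)/2 .$$
Also $\mu\ge K\ge3\ln(8/\delta)$. By Fact A.1, the test fails with probability at most $\delta/4$.

*One matrix $X$.* Suppose $F_{\mathcal A}(X)=1$. A member $A\in S_j$ contributes $|\mathrm{tr}(XA)|^p/\pi_j$ to $F_{\mathcal B}(X)$ with probability $\pi_j$, so $\mathbb EF_{\mathcal B}(X)=1$. The contributions with $e_j=0$ are deterministic, and by (4) the others lie in $[0,c/K]$. Fact A.1 applied to the latter gives
$$\Pr[|F_{\mathcal B}(X)-1|>t]\le2e^{-t^2K/(3c)}. \tag{5}$$

*All matrices $X$.* Neither $F_{\mathcal A}$ nor $F_{\mathcal B}$ changes when we add to $X$ an element of the subspace $\{F_{\mathcal A}=0\}$. So we work on a complement $V$ of this subspace. Put $\|X\|_{\mathcal A}=F_{\mathcal A}(X)^{1/r}$, and define $\|X\|_{\mathcal B}$ in the same way. Both functions are continuous, even, subadditive and homogeneous of degree $\theta$. The first is positive on $V\setminus\{0\}$.

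Let $\mathcal N$ be a maximal subset of the sphere $\{X\in V:\|X\|_{\mathcal A}=1\}$ with pairwise $\|\cdot\|_{\mathcal A}$-distances above $t$. The balls of radius $t/2$ around its points are disjoint and lie in the ball of radius $3/2$. The volume of a ball of radius $z$ is proportional to $z^{\dim V/\theta}$. Hence $|\mathcal N|\le(3/t)^{D/\theta}$.

By (1), (5) and a union bound, with probability at least $1-\delta/4$ every $Y\in\mathcal N$ satisfies $1-t\le\|Y\|_{\mathcal B}\le1+t$. Assume this, and let $\beta$ be the maximum of $\|\cdot\|_{\mathcal B}$ on the sphere. Every $X$ on the sphere has some $Y\in\mathcal N$ with $\|X-Y\|_{\mathcal A}\le t$, and then $\|X-Y\|_{\mathcal B}\le t\beta$.

It follows that $\beta\le1+t+t\beta$, so $\beta\le1+3t$. It also follows that $\|X\|_{\mathcal B}\ge1-t-t\beta\ge1-3t$. Since $3t=\eta/(2r)$, we have $e^{-\eta/r}\le\|X\|_{\mathcal B}\le e^{\eta/r}$ on the sphere. Raising to the power $r$ and using homogeneity gives $\mathcal B\approx_\eta\mathcal A$. ∎

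If all matrices of $\mathcal A$ are zero, the empty output is an exact sketch.

### B.3 Proof of Theorem 5.2

*Preparation.* Clear denominators, which multiplies the answer by a known factor. Append copies of the list $(I)$ until $q$ is a power of two. Choose an integer $1\le U\le\mathrm{poly}(L)$ such that every input matrix has Frobenius norm at most $e^U$.

A nonzero product of length $q$ is an integer matrix, so its norm lies in $[1,e^{qU}]$. Writing $\mathcal C=\mathcal A_1\cdots\mathcal A_q$, we get
$$Z_p(\mathcal C)\le Z_{p'}(\mathcal C)\le e^{p'qU}Z_p(\mathcal C)\qquad(0\le p\le p'). \tag{6}$$
If $p<\epsilon/(3qU)$, replace $p$ by this value. The answer changes by a factor of at most $e^{\epsilon/3}$, and now $1/p\le3qU/\epsilon$.

*Correctness.* Run Build with $\eta=\epsilon/(3q)$. Conditioned on all earlier coins, each call to Reduce has a fixed input and fails with probability at most $\delta/q$. So all $q-1$ calls succeed with probability at least $1-\delta$.

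On this event, induction with parts 1 and 2 of Lemma B.1 shows that a node with $j$ leaves is $\approx_{(j-1)\eta}$ the product of those leaves. By part 3, $Z_p$ of the root is within a factor $e^{\pm\epsilon/3}$ of $Z_p(\mathcal C)$. We evaluate it, and undo the scaling, to within a further factor $e^{\pm\epsilon/3}$.

*Running time.* By (1) and the bound on $1/p$,
$$\Gamma\le(2d)^{O(p)}\,\mathrm{poly}(L,1/\epsilon,\log(1/\delta)).$$
Put $m_*=\max\{16\Gamma^2,|\mathcal A_1|,\dots,|\mathcal A_q|\}$. If both children of a node have at most $m_*$ members, then the node has at most
$$\Gamma(1+2\log_2m_*)\le4\Gamma\sqrt{m_*}\le m_* .$$
Thus every call to Reduce receives at most $m_*^2$ matrices. Each is $2^e$ times a product of at most $q$ input matrices, with $e\le2q(\log_2m_*)/p$. So all bit lengths are within the claimed bound, and Lemma B.3 gives the running time. ∎

## C Proofs for Matrix Pressure (Section 6.1)

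### C.1 Proof of Theorem 6.1

Write $Z=Z_p$ and $R=e^P$, and fix $\lambda>R$.

**Step 1: a good basis.** This step follows the approach of [Boc03, Mor16]. Define
$$\nu(x)=\sum_{n\ge0}\lambda^{-n}\sum_{A\in\mathcal A^n}\|Ax\|_2^p .$$
The series converges uniformly on bounded sets because $\lambda>R$. So $\nu$ is continuous, and it satisfies
$$\nu(zx)=|z|^p\nu(x),\qquad\nu(x)\ge\|x\|_2^p,\qquad\sum_{A\in\mathcal A}\nu(Ax)\le\lambda\nu(x).$$

The set $\{\nu\le1\}$ is a compact neighborhood of $0$. Choose $u_1,\dots,u_d$ in it to maximize $|\det[u_1\cdots u_d]|$, and put $H=[u_1\cdots u_d]^{-1}$. By Cramer's rule and maximality, $|(Hx)_i|\le1$ whenever $\nu(x)=1$. By homogeneity, $|(Hx)_i|^p\le\nu(x)$ for all $x$.

The $(i,j)$ entry of $HAH^{-1}$ is $(HAu_j)_i$. The Frobenius norm is at most $d$ times the largest absolute entry, so $\|HAH^{-1}\|_F^p\le d^p\sum_j\nu(Au_j)$. Summing over $A$ gives
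$$Z(H\mathcal AH^{-1})\le d^{p+1}\lambda. \tag{7}$$

**Step 2: capping the ratios.** Orthogonal conjugation changes none of the numbers $Z(\mathcal A^n)$. Using the singular value decomposition of $H$, we may therefore assume that $H=\mathrm{diag}(h_1,\dots,h_d)$ with $h_1\ge\dots\ge h_d>0$.

Put $G=(Z(\mathcal A)/R)^{1/p}$, which is at least $1$ by Definition 3.1. Define $T=\mathrm{diag}(g_1,\dots,g_d)$ by
$$g_d=1,\qquad g_i/g_{i+1}=\min\{h_i/h_{i+1},\,G\}.$$
We claim that
$$g_i/g_j\le\max\{h_i/h_j,\;1/G\}\qquad\text{for all }i,j. \tag{8}$$
For $i\le j$ we have $g_i/g_j\le h_i/h_j$, factor by factor. For $i>j$, the ratio $g_j/g_i$ is a product of factors that are all at least $1$. If none was capped, it equals $h_j/h_i$. Otherwise one factor equals $G$, and $g_j/g_i\ge G$. This proves (8).

Applying (8) to each entry gives $\|TAT^{-1}\|_F\le\|HAH^{-1}\|_F+\|A\|_F/G$. Using (7) and $(x+y)^p\le2^p(x^p+y^p)$, we obtain
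$$Z(T\mathcal AT^{-1})\le2^p\big(d^{p+1}\lambda+R\big)\le C\lambda .$$

**Step 3: changing back.** Since $g_1/g_d\le G^{d-1}$, every matrix $B$ satisfies $\|B\|_F\le G^{d-1}\|TBT^{-1}\|_F$. By submultiplicativity,
$$Z(\mathcal A^k)\le G^{p(d-1)}\,Z(T\mathcal AT^{-1})^k\le\big(Z(\mathcal A)/R\big)^{d-1}(C\lambda)^k .$$
Letting $\lambda\downarrow R$ proves (2).

Now apply (2) to $\mathcal A^m$, whose pressure is $mP$, and use $Z(\mathcal A^m)\le Z(\mathcal A)^m$. This gives
$$\ln Z(\mathcal A^{km})-kmP\le k\ln C+(d-1)\,m\,(\ln Z(\mathcal A)-P).$$
Dividing by $km$ gives the upper bound in (3). The lower bound is part of Definition 3.1. ∎

### C.2 Proof of Theorem 6.2

Multiplying all matrices by $Q>0$ adds $p\ln Q$ to the pressure, so we may assume that they are integral. Let $N=|\mathcal A|$, and choose $U$ as in Appendix B.3.

*Infinite pressure.* Let $V_n$ be the span of the columns of the matrices in $\mathcal A^n$. Then $V_0=\mathbb R^d$ and $V_{n+1}=\sum_{A\in\mathcal A}AV_n$. The sequence is decreasing, and it is constant once two consecutive terms agree. So it is constant from $n=d$ on.

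We compute $V_d$ in polynomial time, keeping at each step a basis that consists of columns of products. If $V_d=0$, the pressure is $-\infty$. Otherwise every $\mathcal A^n$ contains a nonzero integer matrix, and $P(\mathcal A,p)\ge0$.

*Finite pressure.* If $p<\epsilon/(3U)$, replace $p$ by this value. By (6), the pressure changes by at most $\epsilon/3$. We have $\ln Z_p(\mathcal A)-P\le\ln N+pU$. Choose an integer $m$ that is at least, and at most twice,
$$\frac3\epsilon\Big((p+1)\ln(2d)+d\,(\ln N+pU)\Big),$$
and put $n=m^2$. By (3) with $k=m$, the number $\frac1n\ln Z_p(\mathcal A^n)$ is within $\epsilon/3$ of the pressure.

Apply Theorem 5.2 to $n$ copies of $\mathcal A$ with accuracy $\epsilon/6$, and call the result $\widehat Z$. Output $\frac1n\ln\widehat Z$, corrected for the scaling and evaluated to within $\epsilon/6$. The errors add up to at most $\epsilon$. Since $n=\mathrm{poly}(L,p,1/\epsilon)$, the running time is as claimed. ∎

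## D Proofs for Affinity Dimension (Section 6.2)

**Lemma D.1 (Lifting).** Let $s=k+a/b$, with integers $0\le k<d$ and $1\le a\le b$. From a rational list $\mathcal A$ one can compute, in time $(b+1)^{O(d^2)}\mathrm{poly}(L)$, a rational list $\mathcal A'$ of dimension at most $(b+1)^{d^2}$ such that
$$P(\mathcal A',1/b)=P_\varphi(\mathcal A,s).$$

*Proof.* Let $\Delta_j$ be the leading principal $j\times j$ minor, with $\Delta_0=1$. Define the polynomial $\chi=\Delta_k^{\,b-a}\Delta_{k+1}^{\,a}$. For $B\in\mathbb R^{d\times d}$ put $f_B(X)=\chi(XB)$, and let $\mathcal W$ be the span of all the $f_B$.

Define $(\Phi(A)f)(X)=f(XA)$. Then $\Phi(A)f_B=f_{AB}$. So $\Phi(A)$ acts on $\mathcal W$, and $\Phi(AA')=\Phi(A)\Phi(A')$.

*The norm of $\Phi(A)$.* Any $j\times j$ minor of $Y$ is at most $\sigma_1(Y)\cdots\sigma_j(Y)$ in absolute value. Hence $|\chi(Y)|\le\varphi^s(Y)^b$. If $T$ is lower triangular, then $\chi(TY)=\chi(T)\chi(Y)$, and so $f(TY)=\chi(T)f(Y)$ for all $f\in\mathcal W$.

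Let $\|f\|$ be the maximum of $|f|$ on the orthogonal matrices. Every $X$ can be written as $TQ$ with $T$ lower triangular and $Q$ orthogonal, and $T$ has the same singular values as $X$. Therefore
$$|f(X)|\le\varphi^s(X)^b\,\|f\|\qquad(f\in\mathcal W).$$
This shows that $\|\cdot\|$ is a norm on $\mathcal W$. Taking $X=QA$ gives $\|\Phi(A)f\|\le\varphi^s(A)^b\|f\|$.

For the reverse inequality, let $A=Q_1\Sigma Q_2^\top$ be a singular value decomposition. Then $\|f_{Q_2}\|=1$, and
$$(\Phi(A)f_{Q_2})(Q_1^\top)=\chi(\Sigma)=\varphi^s(A)^b .$$
So the operator norm of $\Phi(A)$ is exactly $\varphi^s(A)^b$. The pressure depends on neither the norm nor the basis. Hence the matrices of the maps $\Phi(A)$, for $A\in\mathcal A$, form a list $\mathcal A'$ with the required pressure.

*Computation.* The minor $\Delta_j(XB)$ has degree at most one in each entry of $X$ and in each entry of $B$. So $\chi(XB)$ has degree at most $b$ in each of these variables. It follows that $\dim\mathcal W\le(b+1)^{d^2}$.

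By interpolation in $B$, the polynomials $f_B$ with $B\in\{0,\dots,b\}^{d\times d}$ already span $\mathcal W$. Expand them into monomials, and select a basis among them by Gaussian elimination. For each basis element $f_B$ and each $A\in\mathcal A$, expand $f_{AB}$ and solve for its coordinates. This is linear algebra of size $(b+1)^{O(d^2)}$ on rationals of $\mathrm{poly}(b,L)$ bits. ∎

**Proof of Theorem 6.3.** Write $P_\varphi(s)=P_\varphi(\mathcal A,s)$ and $s_*=\dim_{\rm aff}\mathcal A$. For $0\le s<s'\le d$ we have $\varphi^{s'}(A)\le\varphi^s(A)\,\sigma_1(A)^{s'-s}$. Therefore
$$P_\varphi(s')\le P_\varphi(s)-\gamma(s'-s). \tag{9}$$
In particular, $P_\varphi$ is nonnegative below $s_*$ and negative above $s_*$.

Let $b=2/\epsilon$. Comparing $s$ in (9) with points that tend to $s_*$ gives
$$P_\varphi(s)\ge\gamma/b\ \text{ for }s\le s_*-1/b,\qquad P_\varphi(s)\le-\gamma/b\ \text{ for }s\ge s_*+1/b .$$

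For each $s\in\{1/b,2/b,\dots,d\}$, estimate $P_\varphi(s)$ to within $\gamma/(2b)$ by Lemma D.1 and Theorem 6.2, with failure probability $\delta/(bd)$. Output the largest $s$ whose estimate is nonnegative, or $0$ if there is none. If all estimates are accurate, the output lies in $[s_*-2/b,\,s_*+1/b]$.

Each call uses the exponent $1/b\le1$, so its cost is polynomial in the size of the lifted list, $b/\gamma$ and $\log(bd/\delta)$. This gives the stated time. ∎

## E Proofs for Weighted Automata (Section 6.3)

**Proof of Corollary 6.4.** Let $\mathbf e$ be the first standard basis vector. Then $\|\mathbf eu^\top A_wv\mathbf e^\top\|_F=|f(w)|$. So part 1 is Theorem 5.2 for the lists $(\mathbf eu^\top),\mathcal A,\dots,\mathcal A,(v\mathbf e^\top)$.

For part 2, first minimize the automaton by Fact A.2. Put $S_n=\sum_{|w|=n}f(w)^p$. The constants $c_i$ below do not depend on $n$ or $w$. Clearly $S_n\le c_1Z_p(\mathcal A^n)$.

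By the spanning properties, there are finite sets of words $\mathcal X,\mathcal Y$ such that
$$\|A_w\|_F\le c_2\max_{x\in\mathcal X,\,y\in\mathcal Y}f(xwy)\qquad\text{for all }w .$$
Hence $Z_p(\mathcal A^n)\le c_3\sum_{x,y}S_{n+|x|+|y|}$.

Since $f$ gives probabilities of prefixes, $0\le f(wi)\le f(w)$ for each letter $i$. Thus $S_{n+1}\le NS_n$, and so $Z_p(\mathcal A^n)\le c_4S_n$. It follows that $h_p$ exists and equals $P(\mathcal A,p)/(1-p)$. Apply Theorem 6.2 with accuracy at most $|1-p|\epsilon$. ∎

## F Proofs for the Lower Bounds (Section 6.4)

The first two reductions use the following construction.

**Lemma F.1.** Let $p>0$ and $f(x)=u^\top B_{1,x_1}\cdots B_{n,x_n}v$ for $x\in[N]^n$, with integer vectors and integer $w\times w$ matrices. Put $S=\sum_x|f(x)|^p$. One can construct in polynomial time a list $\mathcal A$ of $N$ integer matrices of dimension $nw$ such that $P(\mathcal A,p)=\frac1n\ln S$.

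*Proof.* For $z\in[N]$, let $A_z$ have block $B_{i,z}$ in position $(i,i+1)$ for $i<n$, block $B_{n,z}vu^\top$ in position $(n,1)$, and zero blocks elsewhere.

A product of length $jn$ is block diagonal. Its $i$-th block is
$$(B_{i,\cdot}\cdots B_{n,\cdot}v)\;f(x^{(1)})\cdots f(x^{(j-1)})\;(u^\top B_{1,\cdot}\cdots B_{i-1,\cdot}),$$
where the factors depend on disjoint sets of letters. Summing the $p$-th power of its norm over all words gives $c_iS^{j-1}$. Here $c_i\ge0$ does not depend on $j$, and $c_1\ge S$ by the Cauchy–Schwarz inequality.

So $Z_p(\mathcal A^{jn})$ equals $S^{j-1}\sum_ic_i$ up to factors independent of $j$. Letting $j\to\infty$ proves the claim, including when $S=0$. ∎

**Proof of Theorem 6.5, part 1.** Constants in this part may depend on $p$. Let $h=\lceil p\rceil+1$, and consider the $h$-th difference
$$\psi(z)=\sum_{j=0}^h(-1)^{j}\binom hj|z+j|^p .$$
By the mean value theorem for differences, $|\psi(z)|=O(|z|^{p-h})=O(1/|z|)$ as $|z|\to\infty$.

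Suppose $\psi$ vanished on all of $\mathbb Z$. Then $|z|^p$ would agree on $\mathbb Z$ with a polynomial. Its growth would force $p$ to be an integer and the polynomial to be $z^p$, and the value at $z=-1$ would force $p$ to be even. So we can fix an integer $z_0$ with $\psi(z_0)\ne0$.

Given positive integers $a_0,\dots,a_n$, let $\#$ be the number of $x\in\{0,1\}^n$ with $\sum_{i\ge1}a_ix_i=a_0$. For integers $y$ and $M\ge1$, put
$$f_y(x)=y+M\Big(\sum_{i\ge1}a_ix_i-a_0\Big),\qquad S(y)=\sum_x|f_y(x)|^p .$$
This has the form required by Lemma F.1, with two letters and
$$B_{i,z}=\begin{pmatrix}1&Ma_iz\\0&1\end{pmatrix},\qquad u=\begin{pmatrix}1\\y-Ma_0\end{pmatrix},\qquad v=\begin{pmatrix}0\\1\end{pmatrix}.$$
For large $M$,
$$\sum_{j=0}^h(-1)^j\binom hjS(z_0+j)=\sum_x\psi(f_{z_0}(x))=\#\cdot\psi(z_0)+O(2^n/M).$$

Take $M$ to be a large enough constant times $2^n$, so that the error term is below $|\psi(z_0)|/4$. Each $S(z_0+j)$ is at least $1$ and at most exponential in the input length. So polynomially many bits of the $h+1$ pressures determine the left side to within $|\psi(z_0)|/8$. Dividing by $\psi(z_0)$ and rounding gives $\#$, and Fact A.3 applies. ∎

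**Proof of part 2.** Take a $k$-SUM instance $(a_{i,z})_{i\in[k],z\in[N]}$ in which every sum has absolute value below $2^b$, where $b=O(k\log N)$. Let $f(x)$ count how many of the first $2Nb$ primes divide $\sum_ia_{i,x_i}$.

This function has the form required by Lemma F.1. Let $B_{i,z}$ be the direct sum, over these primes $\ell$, of the cyclic shift by $a_{i,z}$ on $\mathbb Z/\ell$. Let $u=v$ be the indicator vector of the zero residues. The resulting list has $L=\mathrm{poly}(N,k)$ bits.

A zero sum gives $f(x)=2Nb$, and a nonzero sum gives $f(x)\le b$. Set $p=k$. If the instance has a solution, the pressure is at least $\ln(2Nb)$. Otherwise it is at most $\frac1k\ln(N^kb^k)=\ln(Nb)$. Since $\ln2>2/3$, accuracy $1/3$ separates the two cases. Time $L^{o(p)}$ would therefore contradict Fact A.3. ∎

**Proof of part 3.** We reduce from Independent Set. Take a graph on $[d]$ with at least one edge, and an integer $1\le k<d$. Let $N\ge2$ be the number of ordered pairs $(i,j)$ of adjacent vertices. Put $\tau=1/(10k)$ and $\kappa=\tau^2/N$. Choose a rational $\alpha>0$ of polynomial bit length with
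$$\kappa/2\le k\ln\alpha+\ln N\le3\kappa/2 .$$

For each such pair, let $A_{ij}$ be the diagonal matrix with $\alpha(1+\tau)$ in position $i$, $\alpha(1-\tau)$ in position $j$, and $\alpha$ elsewhere. All diagonal entries are at least $1/(2N)$. Moreover,
$$\ln\big(\alpha(1+\tau)\big)\le\frac{-\ln2+3\kappa/2+1/10}{k}\le-\frac1{2k},$$
so we may take $\gamma=1/(4k)$.

For a positive diagonal matrix, $\varphi^k$ is the largest product of the diagonal entries over a set $I$ of size $k$. Replacing this maximum by the sum over all such $I$ changes it by a factor of at most $\binom dk$, which does not affect the pressure. Hence
$$P_\varphi(\mathcal A,k)=\max_{|I|=k}\ln\sum_{(i,j)}\prod_{l\in I}(A_{ij})_{ll}=k\ln\alpha+\max_{|I|=k}\ln\big(N-2\tau^2e(I)\big),$$
where $e(I)$ is the number of edges inside $I$. The last equality holds because the two orientations of an edge contribute $2\alpha^k(1-\tau^2)$ if both ends lie in $I$, and $2\alpha^k$ otherwise.

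Thus $P_\varphi(\mathcal A,k)\ge\kappa/2$ if there is an independent set of size $k$. Otherwise
$$P_\varphi(\mathcal A,k)\le3\kappa/2+\ln(1-2\kappa)\le-\kappa/2 .$$

The singular values of a product of length $n$ lie in $[(2N)^{-n},1]$, so $P_\varphi(\mathcal A,\cdot)$ is $\ln(2N)$-Lipschitz. Put $\zeta=\kappa/(2\ln(2N))$. The affinity dimension is at least $k+\zeta$ in the first case and at most $k-\zeta$ in the second. Both $1/\zeta$ and $1/\gamma$ are polynomial in $d$, so an algorithm with the stated running time would place Independent Set in BPP. ∎
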